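\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sk}{\mathbf{Sk}}
\newcommand{\PP}{\mathcal P}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tbif}{T_{\mathrm{bif}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Act}{Act}

\title{Higher bifurcations in arbitrary families of polynomial skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg and Bianchi showed that the bifurcation current and the bifurcation measure have the same support in the space of all polynomial skew products over a polynomial $p$, if the Julia set of $p$ is not totally disconnected and $p$ is neither a power nor a Chebyshev map. They asked which subfamilies fail to have this property. We give the complete list: the only ones are families of products, and families of quasi-homogeneous maps over $z^d$. The classification holds for all the bases above, for the power and Chebyshev maps, and for some bases with a Cantor Julia set.

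For an arbitrary base, we obtain the equality of the supports outside a compact set of parameters. We also treat families in which the base varies. Finally, in every degree we exhibit bases over which the equality fails in the full space, so some assumption on $p$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{polynomial skew product} of degree $d\ge2$ is a polynomial map $f(z,w)=(p(z),q(z,w))$ which extends to a degree $d$ endomorphism of $\mathbb P^2$. In suitable affine coordinates, the base $p$ is monic and centred and
\begin{equation}\label{eq:normal}
q(z,w)=w^d+\sum_{j=0}^{d-2}a_j(z)w^j,\qquad \deg a_j\le d-j.
\end{equation}
These normal forms make up an affine space $\Sk(d)$, and those with a given base form a subspace $\Sk(p,d)$. By a \emph{family} we mean a connected, locally closed complex submanifold of $\Sk(d)$ of positive dimension. An example is the regular part of an irreducible algebraic subvariety.

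The equilibrium measure of $f$ has a base Lyapunov exponent $L_b$ and a vertical one $L_v$ \cite{Jo}. The bifurcation current of a family is $\tbif=dd^c(L_b+L_v)$, and its support is the bifurcation locus \cite{BBD}. The vertical part $T_v=dd^cL_v$ is positive \cite{AB23}, and equals $\tbif$ when the base is fixed. The top power of $\tbif$ is the \emph{bifurcation measure}.

For polynomials of one variable, the supports of the powers of $\tbif$ form a strictly decreasing sequence, see \cite{BB,DF,Du}. Astorg and Bianchi \cite{AB22} discovered that all these supports coincide in $\Sk(p,d)$, provided that the Julia set $J_p$ is not totally disconnected and $p$ is not conjugate to a power or Chebyshev map. Their proof uses the whole of $\Sk(p,d)$. They observed that the conclusion fails for families of products and for the family $(z^3,w^3+az^2w+bz^3)$, and raised the problem of classifying the degenerate algebraic subfamilies. Gauthier, Taflin and Vigny \cite{GTV} have since found open sets in the support of the bifurcation measure in larger moduli spaces. To our knowledge, the classification problem has remained open.

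We solve it here, for all holomorphic families and for a larger class of bases. We say that $f$ is \emph{product-like} if it is a product, that is $\partial_zq\equiv0$, or if
\[
f(z,w)=\Big(z^d,\ w^d+\sum_{j=0}^{d-2}c_jz^{\theta(d-j)}w^j\Big)
\]
for some $\theta\in(0,1]$, with $c_j=0$ whenever $\theta(d-j)\notin\mathbb Z$. These maps form a finite union $\PP$ of affine subspaces of $\Sk(d)$. For $d=2$, the same locus appears in the study of postcritically finite skew products by Noytaptim and Zhong \cite{NZ}.

The \emph{exponent} of a cycle of period $n$ and multiplier $\rho$ is $\frac1n\log|\rho|$. We call $p$ \emph{slow} if it has infinitely many repelling cycles of exponent at most $\log d$. Every polynomial whose Julia set is not totally disconnected is slow, the power and Chebyshev maps included. So is $z^2+c$ for $1/4<c<1$, whose Julia set is a Cantor set (see Section \ref{ss:existence}).

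\begin{teo}\label{t:main}
Let $p$ be slow, and let $M\subset\Sk(p,d)$ be a family of dimension $m\ge2$ with non-empty bifurcation locus.
\begin{enumerate}
\item If $M\not\subset\PP$, then $\Supp\tbif=\Supp\tbif^2=\dots=\Supp\tbif^m$.
\item If $M\subset\PP$, then $\Supp\tbif^2$ is nowhere dense in $\Supp\tbif$.
\end{enumerate}
\end{teo}

The case $M=\Sk(p,d)$ contains \cite[Theorem 1.1]{AB22}, and is new for the power maps, the Chebyshev maps and the slow Cantor bases.

Our second result is local, and allows the base to be arbitrary and to vary. Following \cite{AB22}, a cycle of $f$ is \emph{vertical-like} if its base multiplier $A$ and its vertical multiplier $B$ satisfy $1<|A|<|B|$. We say that $f$ is \emph{vertically dominant} if there are infinitely many cycles of $p$ above each of which $f$ has infinitely many vertical-like cycles. This holds whenever $L_v>L_b$, and also whenever $p$ satisfies the assumptions of \cite{AB22}.

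\begin{teo}\label{t:local}
Let $M\subset\Sk(d)$ be a family of dimension $m$ not contained in $\PP$. Every vertically dominant parameter in $\Supp T_v$ belongs to $\Supp T_v^m$, and hence to the support of the bifurcation measure of $M$.
\end{teo}

\begin{cor}\label{c:compact}
For every polynomial $p$ there is a compact subset of $\Sk(p,d)$ outside which $\Supp\tbif=\Supp\tbif^{\dim M}$, for all families $M\subset\Sk(p,d)$ not contained in $\PP$.
\end{cor}

\begin{cor}\label{c:full}
In the full space $\Sk(d)$, a vertically dominant map is in the support of the bifurcation measure if and only if it is in the support of $T_v$.
\end{cor}

One would like to remove the assumption on $p$ from Theorem \ref{t:main} altogether. This is impossible. Moreover, the inequality $|B|>|A|$ in Theorem \ref{t:local} cannot be weakened to $|B|>|A|^{1-\eps}$.

\begin{teo}\label{t:counter}
Let $p_0$ be a polynomial of degree $d$ with simple roots, let $\eps\in(0,1)$, and set $p=\Lambda p_0$. If $|\Lambda|$ is large enough, there is an open set $U\subset\Sk(p,d)$ which meets the bifurcation locus and on which $\tbif^2=0$. Every map in $U$ has infinitely many cycles with $|B|>|A|^{1-\eps}$ above each of infinitely many cycles of $p$.
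\end{teo}

In particular, the equality fails over $z^2+c$ for all large $|c|$. We do not determine exactly which non-slow bases satisfy it on all of $\Sk(p,d)$.

\medskip

As in \cite{Du,AB22}, we argue by induction along hypersurfaces on which a critical point lands on a repelling cycle. Section \ref{s:analytic} contains the analytic part, a version of the rescaling argument of \cite{BE,AGMV}. The geometric part, in Section \ref{s:geometric}, starts from a mechanism of \cite{AB22}. Suppose that a postcritical curve passes persistently through a vertical-like point, transversally to the eigendirections, and that the multiplier of this point varies. Then new bifurcations appear. When the base moves, the relevant quantity is $\log|B|/\log|A|$; a ratio of this kind plays a similar role in \cite{GTV}.

The difficulty is to obtain transversality and varying multipliers inside a prescribed family. In \cite{AB22} this is done by degenerating to infinity among unicritical maps and by the independence of multipliers \cite{Go}. Neither tool applies to a general family. Instead we show that a failure of either property produces an entire solution of one and the same linear functional equation, and we classify these solutions by a growth argument (Proposition \ref{p:rigid}). The locus $\PP$ comes out of this classification. The use of homoclinic orbits to exploit information on multipliers is borrowed from Ji and Xie \cite{JX}.

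\section{Notations and preliminary results}

\subsection{Green functions and currents}
We write $f_\lam=(p_\lam,q_\lam)$, $q_z=q(z,\cdot)$ and $f^n(z,w)=(p^n(z),Q^n_z(w))$, and often omit $\lam$. A dot denotes the derivative along a given tangent vector to the parameter space. The functions
\begin{gather*}
G(\lam,z,w)=\lim d^{-n}\log^+\|f_\lam^n(z,w)\|,\qquad G_b(\lam,z)=\lim d^{-n}\log^+|p_\lam^n(z)|,\\
g(\lam,z)=\sum_{q_{\lam,z}'(c)=0}G(\lam,z,c)
\end{gather*}
are continuous, non-negative and plurisubharmonic (psh). For fixed $\lam$, set $\mu_p=dd^c_zG_b$ and $\mu_z=dd^c_wG(z,\cdot)$. The measure $\mu_z$ depends continuously on $z$, and $dd^cG\wedge dd^cG_b=\int\mu_z\,d\mu_p(z)$. By \cite{Jo},
\begin{equation}\label{eq:Lv}
L_v(\lam)=\log d+\int g(\lam,z)\,d\mu_{p_\lam}(z).
\end{equation}

Recall that wedge products of $dd^c$ of continuous psh functions are continuous under locally uniform convergence, and give no mass to proper analytic subsets. Let $N$ be a family and $\pi\colon N\times\C\to N$ the projection. Formula \eqref{eq:Lv} reads $L_v-\log d=\pi_*(g\,dd^cG_b)$. Applying $dd^c$, and approximating $L_v$ by smooth psh functions, we get
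\begin{equation}\label{eq:Tk}
T_v^k=\pi_*\big(dd^cg\wedge dd^cG_b\wedge(dd^cL_v)^{k-1}\big)\qquad(k\ge1).
\end{equation}

\subsection{Polynomials of one variable}
Let $Q$ be a polynomial of degree $D\ge2$, with Julia set $J_Q$, Green function $G_Q$ and equilibrium measure $\mu_Q$. Its Lyapunov exponent is $L(Q)=\log D+\sum_{Q'(c)=0}G_Q(c)$. We call $Q$ \emph{exceptional} if it is conjugate to $w^D$ or to plus or minus a Chebyshev polynomial. This notion is unchanged by passing to an iterate. A point is \emph{postcritical} if it is a critical value of an iterate of $Q$. Only finitely many cycles are postcritical.

The \emph{Poincar\'e function} of a repelling fixed point $r$ of multiplier $B$ is the entire function $\psi$ with
\[
\psi(0)=r,\qquad\psi'(0)=1,\qquad\psi(B\tau)=Q(\psi(\tau)).
\]
It depends holomorphically on $Q$ and is the same for the iterates of $Q$. Its image contains $J_Q$, and its critical values are postcritical.

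We use the following known results.
\begin{itemize}
\item[(F1)] For $x\in J_Q$ we have $D^{-j}(Q^j)^*\delta_x\to\mu_Q$. Hence $D^{-j}\log|Q^j-x|\to G_Q$ in $L^1_{\rm loc}$ \cite{Br}.
\item[(F2)] The repelling fixed points of $Q^j$ equidistribute to $\mu_Q$ \cite{Ly}, and the mean of their exponents tends to $L(Q)$ \cite{BDM}. Hence, for $t<L(Q)$, infinitely many cycles have exponent larger than $t$.
\item[(F3)] If $Q$ is not exceptional, infinitely many cycles have exponent larger than $L(Q)$. See \cite[Proposition 4]{Zd}, and \cite[Section 2]{Hu} for this form.
\item[(F4)] If a Poincar\'e function of $Q$ is periodic, then $Q$ is exceptional \cite{Ri}.
\item[(F5)] If $Q$ is not exceptional and $J_Q$ is not totally disconnected, then $J_Q$ contains a hyperbolic set of Hausdorff dimension larger than $1$ \cite{PZ}.
\end{itemize}

The next lemma is classical, see for instance \cite[Section 2]{JX}.

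\begin{lemma}\label{l:homoclinic}
Let $r(\lam)$ be a repelling fixed point in a holomorphic family of polynomials $Q_\lam$, which is not postcritical at $\lam_0$. Then the set $Z=\psi^{-1}(r)\setminus\{0\}$ at $\lam_0$ is not empty. For each $a\in Z$, the following holds on a neighbourhood of $\lam_0$.
\begin{enumerate}
\item The point $a$ moves holomorphically, $\psi'(a)\ne0$, and there is a holomorphic family of germs $\gamma_a$ with $\gamma_a(0)=a$ and $\psi\circ\gamma_a=\psi$.
\item For $j$ large, $Q_\lam^j$ has a fixed point $x_j(\lam)\neq r(\lam)$, holomorphic in $\lam$ and tending to $r(\lam)$, whose multiplier $\rho_j$ satisfies $\rho_j/B^j\to\psi'(a)$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
The iterated preimages of $r$ accumulate at $r$, so $Z\neq\emptyset$. The first item follows from the implicit function theorem. For $j$ large, $B^{-j}\gamma_a$ contracts a small disc and has a fixed point $\tau_j\sim aB^{-j}$. The point $x_j=\psi(\tau_j)$ satisfies $Q^j(x_j)=\psi(\gamma_a(\tau_j))=x_j$. Its multiplier is $B^j/\gamma_a'(\tau_j)$, and $\gamma_a'(0)=1/\psi'(a)$.
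\end{proof}

\subsection{Return maps}
Let $\zeta$ be a repelling periodic point of $p$, let $\zeta_i=p^i(\zeta)$, and let $n$ be a multiple of its period. We set
\[
F=f^n,\quad D=d^n,\quad A=(p^n)'(\zeta),\quad Q=Q^n_\zeta,\quad P=\partial_zQ^n_z\big|_{z=\zeta}.
\]
When $f$ varies we follow $\zeta$ holomorphically. We freely replace $n$ by a multiple, in order to make given periodic points of $Q$ fixed. The polynomial $Q$ is monic and centred, so $P$ and $\dot Q$ have degree at most $D-2$. We have $G(\zeta,\cdot)=G_Q$ and
\begin{equation}\label{eq:LQ}
L(Q)=n\log d+\sum_{i=0}^{n-1}g(\zeta_i).
\end{equation}
The differential of $F$ at $(\zeta,w)$ acts on the slopes of non-vertical vectors by
\begin{equation}\label{eq:slope}
s\mapsto\big(Q'(w)s+P(w)\big)/A.
\end{equation}
We say that $\zeta$ is \emph{long} if its period is at least $d^2+d$.

\begin{lemma}\label{l:return}
Assume that $\zeta$ is long.
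\begin{enumerate}
\item If $f$ is not a product, the map $\lam\mapsto Q_\lam$ is an immersion of $\Sk(d)$ at $f$.
\item If $P=\alpha(DQ-wQ')$ for some $\alpha\in\C$ with $\alpha(A-D)=0$, then $f\in\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q_i=q_{\zeta_i}$. If each $q_i$ is perturbed in a direction $u_i$ of degree at most $d-2$, the first variation of $Q=q_{n-1}\circ\dots\circ q_0$ is a sum of $n$ terms. When $u_i\ne0$, the $i$-th term has degree
\[
d^n-d^{i+1}+d^i\deg u_i\in[d^n-d^{i+1},\,d^n-2d^i].
\]
These intervals are disjoint. So \emph{the first variation of $Q$ determines the $u_i$} (compare \cite[Claim 6.3]{AB22}).

(1) Suppose $\dot Q=0$. Then $\dot a_j(\zeta_i)+\dot\zeta_i\,a_j'(\zeta_i)=0$ for all $i,j$. We also have $\dot\zeta_{i+1}=\dot p(\zeta_i)+p'(\zeta_i)\dot\zeta_i$. Choose $j$ with $a_j'\not\equiv0$. The polynomial
\[
a_j'\cdot(\dot a_j\circ p)+(\dot p\,a_j'-p'\dot a_j)\cdot(a_j'\circ p)
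\]
vanishes on the cycle and has degree less than $d^2+d$, so it is zero. Thus $R=-\dot a_j/a_j'$ satisfies $R\circ p=p'R+\dot p$. Counting finite poles shows that $R$ is a polynomial. Comparing degrees shows that it is affine, and the coefficients of $z^d$ and $z^{d-1}$ then give $R=0$. Hence $\dot p=0$, and so $\dot\zeta_i=0$. All the $\dot a_k$ now vanish on the cycle, and therefore identically.

(2) The polynomial $P$ is the variation associated with $u_i=(p^i)'(\zeta)\,\partial_zq(\zeta_i,\cdot)$. The polynomial $\alpha(DQ-wQ')$ is the one associated with $u_i=\alpha d^i(d\,q_i-wq_i')$. Indeed, replacing each $q_i$ by $e^{t\alpha d^{i+1}}q_i(e^{-t\alpha d^i}w)$ replaces $Q$ by $e^{t\alpha D}Q(e^{-t\alpha}w)$. Setting $\alpha_i=\alpha d^i/(p^i)'(\zeta)$, we obtain
\[
a_j'(\zeta_i)=\alpha_i(d-j)a_j(\zeta_i),\qquad\alpha_{i+1}p'(\zeta_i)=d\alpha_i,\qquad\alpha_n=\alpha_0 .
\]
Therefore $(a_j\circ p)'a_j-d\,a_j'\cdot(a_j\circ p)$ vanishes on the cycle. Its degree is less than $d^2+d$, so it is zero. Hence $a_j\circ p$ is proportional to $a_j^d$, and the zero set of each non-zero $a_j$ is totally invariant under $p$.

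If all the $a_j$ are constant, $f$ is a product. Otherwise $p$ has a non-empty finite totally invariant set in $\C$. Being monic and centred, $p$ is then $z^d$, and this set is $\{0\}$. Each non-zero $a_j$ is thus a monomial, of degree $\theta(d-j)$ with $\theta=\alpha_0\zeta$.
\end{proof}

\section{Vertical-like cycles and their multipliers}

\subsection{Existence}\label{ss:existence}
The vertical-like cycles above $\zeta$ correspond to the cycles of $Q$ of exponent larger than $\log|A|$.

\begin{lemma}\label{l:dominant}
\begin{enumerate}
\item If $p$ is not exceptional and $J_p$ is not totally disconnected, then $p$ has infinitely many repelling cycles of exponent less than $\log d$.
\item If $p$ has infinitely many such cycles, or if $L_v>L_b$, then $f$ is vertically dominant.
\item For every $p$, the function $L_v$ tends to $+\infty$ at infinity in $\Sk(p,d)$.
\end{enumerate}
\end{lemma}

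\begin{proof}
(1) As in the proof of \cite[Proposition 3.5]{AB22}, the hyperbolic set given by (F5) carries an ergodic measure whose entropy exceeds its Lyapunov exponent. This measure has no atoms, and its exponent is less than $\log d$. The cycles shadowing its typical orbits have the required property.

(2) By (F2), it is enough to find infinitely many repelling cycles of $p$ for which $L(Q)>\log|A|$. In the first case this follows from $L(Q)\ge\log D$. In the second case, average $\frac1n(L(Q)-\log|A|)$ over the repelling fixed points of $p^n$. By \eqref{eq:Lv}, \eqref{eq:LQ} and (F2), the average tends to $L_v-L_b>0$. Finitely many cycles contribute $o(1)$ to it.

(3) Set $\kappa(z)=\max_j|a_j(z)|^{1/(d-j)}$ and $\kappa=\max_{J_p}\kappa(z)$, and assume $\kappa$ large. For $z\in J_p$ and $|w|\ge C\kappa$, with $C=C(d)$, we have $|q_z(w)|\ge|w|^d/2$, and hence $G(z,w)\ge\log|w|-\log2$. The only monic centred polynomial whose critical values all vanish is $w^d$. By homogeneity and compactness, $q_z$ therefore has a critical value of modulus at least $c\,\kappa(z)^d$, with $c=c(d)>0$.

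The polynomials of degree at most $d$ and of norm $1$ on $J_p$ form a compact set, and $\mu_p$ has no atoms. So there is $\delta>0$, independent of $\lam$, such that $\kappa(z)\ge\delta\kappa$ on a set of $\mu_p$-measure at least $1/2$. On this set $g\ge\log\kappa-O(1)$. We conclude by \eqref{eq:Lv}.
\end{proof}

All but finitely many cycles of an exceptional polynomial have exponent $\log d$. So $p$ is slow whenever $J_p$ is not totally disconnected. For $1/4<c<1$, the fixed points of $z^2+c$ are not postcritical and have multipliers of modulus $2\sqrt c\in(1,2)$. This polynomial is then slow by Lemma \ref{l:homoclinic}.

\subsection{A rigidity statement}
The following is our main tool.

\begin{prop}\label{p:rigid}
Let $Q$ be a monic centred polynomial of degree $D\geq 2$, and $\psi$ the Poincar\'e function of a repelling fixed point of multiplier $B$. Let $A\in\C^*$, let $P$ be a polynomial of degree at most $D-2$, and let $Y$ be an entire function with
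\begin{equation}\label{eq:Y}
A\,Y(B\tau)=Q'(\psi(\tau))\,Y(\tau)+P(\psi(\tau)).
\end{equation}
Assume that $Y$ is constant on $\psi^{-1}(x)$, for some $x\in J_Q$ which is not postcritical. Then $P=\alpha(DQ-wQ')$ for some $\alpha\in\C$ with $\alpha(A-D)=0$.
\end{prop}

\begin{proof}
Iterating \eqref{eq:Y} gives polynomials $P_j$ such that
\[
A^jY(B^j\tau)=(Q^j)'(\psi(\tau))\,Y(\tau)+P_j(\psi(\tau)).
\]
Choose points $x_i\ne x$ with $x_i\to x$ and $Q^{j_i}(x_i)=x$. Then $(Q^{j_i})'(x_i)\ne0$. Let $a\in\psi^{-1}(x)$. Since $\psi'(a)\ne0$, there are points $a_i\to a$ with $\psi(a_i)=x_i$, and we have $B^{j_i}a_i\in\psi^{-1}(x)$. The formula above shows that $Y(a_i)$ depends on $i$ but not on $a$. Hence
\[
\frac{Y'(a)}{\psi'(a)}=\lim_i\frac{Y(a_i)-Y(a)}{x_i-x}
\]
does not depend on $a$. So there is an affine function $\ell$ such that
\[
H=\frac{Y-\ell\circ\psi}{(\psi-x)^2}
\]
is entire. We show that $H\equiv0$.

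Let $\Delta$ be a disc centred at $0$ on which $\psi$ is injective. For $\tau\in\Delta$, put $w_j=\psi(B^j\tau)=Q^j(\psi(\tau))$ and $y_j=|Y(B^j\tau)|/(1+|w_j|)$. The functions $|Q'(w)|(1+|w|)/(1+|Q(w)|)$ and $|P|/(1+|Q|)$ are bounded on $\C$. So \eqref{eq:Y} gives $y_{j+1}\le C(y_j+1)$. As $\log(1+|w|)\le G_Q(w)+O(1)$, we deduce that
\[
\log|(Y-\ell\circ\psi)(B^j\tau)|\le D^jG_Q(\psi(\tau))+O(j)\qquad\text{uniformly on }\Delta.
\]
On the other hand, $D^{-j}\log|w_j-x|\to G_Q\circ\psi$ in $L^1(\Delta)$ by (F1). Integrating with respect to area,
\[
\limsup_jD^{-j}\int_\Delta\log|H(B^j\tau)|\le-\int_\Delta G_Q\circ\psi<0 .
\]
The last inequality holds because $\psi(0)\in J_Q$. If $H\not\equiv0$, the mean of $\log|H|$ over a disc centred at $0$ is finite and non-decreasing in the radius, and the left-hand side is non-negative. Hence $H\equiv0$.

Thus $Y=\ell\circ\psi$, and $A\,\ell\circ Q=Q'\ell+P$. Write $\ell(w)=\alpha w+\gamma$. The coefficients of $w^D$ and $w^{D-1}$ give $\alpha(A-D)=0$ and $\gamma=0$. The assertion follows.
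\end{proof}

\subsection{Variation of the multipliers}
To a vertical-like fixed point $r$ of $Q$, of multiplier $B$, we associate the continuous $1$-form
\[
\omega_r=\frac{dB}{B\log|B|}-\frac{dA}{A\log|A|},
\]
defined locally on the parameter space. It does not change when $n$ is replaced by a multiple, so it is defined for every vertical-like cycle.

\begin{prop}\label{p:mult}
Assume that $f$ is not a product, that $\zeta$ is long, and that $Q$ is not exceptional and has infinitely many vertical-like cycles. Then, for every non-zero tangent vector $\xi$ to $\Sk(d)$ at $f$, infinitely many of these cycles satisfy $\omega_r(\xi)\ne0$.
\end{prop}

\begin{proof}
Suppose not. We differentiate along $\xi$ and set $\kappa=\dot A/(A\log|A|)$. Let $\mathcal U$ be the set of non-vanishing holomorphic germs $u(\lam)$ such that $\dot u/u=\kappa\log|u|$ at $f$. It is a multiplicative group, and is stable under non-vanishing uniform limits. It contains the multipliers of all but finitely many vertical-like cycles.

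Choose a vertical-like point $r$ which is not postcritical and whose multiplier $B$ is in $\mathcal U$. We may assume that $r$ is fixed, and we use the notation of Lemma \ref{l:homoclinic}. For $j$ large the points $x_j$ are vertical-like and leave every finite set, so $\rho_j\in\mathcal U$. Hence $\psi'(a)\in\mathcal U$ for every $a\in Z$.

Fix $b\in Z$. The germ $\gamma_b$ is not affine. Otherwise $\psi$ would be invariant under the affine maps $\gamma_b$ and $\tau\mapsto B\gamma_b(\tau/B)$. These differ by the translation by $(B-1)b\ne0$, which contradicts (F4). So $\chi(\tau)=\log(\gamma_b'(\tau)/\gamma_b'(0))$ vanishes at $0$ to a finite order $e\ge1$.

Let $a\in Z$ and $t_j=B^{-j}a$. For $j$ large, differentiate the identity $\psi(B^j\gamma_b(\tau))=\psi(B^j\tau)$ at $t_j$. We see that $c_j=B^j\gamma_b(t_j)$ belongs to $Z$ and that $\psi'(c_j)\gamma_b'(t_j)=\psi'(a)$. Therefore $\gamma_b'(t_j)/\gamma_b'(0)\in\mathcal U$, that is,
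\begin{equation}\label{eq:chi}
\dot\chi(t_j)+\Big(\frac{\dot a}a-j\frac{\dot B}B\Big)t_j\chi'(t_j)=\kappa\operatorname{Re}\chi(t_j).
\end{equation}
If $\dot B\ne0$, this gives $|\dot\chi(t_j)|\asymp j|t_j|^e$. This is impossible, because $\dot\chi$ is holomorphic at $0$ and $|t_j|\asymp|B|^{-j}$. Hence $\dot B=0$, and so $\kappa=0$. Now \eqref{eq:chi} and the identity theorem give $\dot\chi+(\dot a/a)\tau\chi'\equiv0$. Thus $\eta=\dot a/a$ is independent of $a\in Z$.

Set $Y=\dot\psi+\eta\tau\psi'$. Differentiating $\psi(a)=r$ shows that $Y=\dot r$ on $\psi^{-1}(r)$. Since $\dot B=0$, differentiating the equation of $\psi$ gives
\[
Y(B\tau)=Q'(\psi(\tau))Y(\tau)+\dot Q(\psi(\tau)).
\]
Apply Proposition \ref{p:rigid} with $(1,\dot Q)$ in place of $(A,P)$. It gives $\alpha=0$, and hence $\dot Q=0$. By Lemma \ref{l:return}(1) we get $\xi=0$, a contradiction.
\end{proof}

\section{An analytic criterion for higher bifurcations}\label{s:analytic}

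In this section, $N$ is a family on which a repelling periodic point $\zeta(\lam)$ of the base moves holomorphically.

\begin{defi}
A \emph{postcritical graph} at $\lam_1\in N$ is a holomorphic germ $v$ on $N\times\C$ at $(\lam_1,\zeta(\lam_1))$ of the form
\[
v(\lam,p_\lam^k(z))=Q^k_{\lam,z}(c(\lam,z)).
\]
Here $c$ is a holomorphic germ at a point $(\lam_1,z_0)$ with $\partial_wq_\lam(z,c(\lam,z))\equiv0$, and $p^k_{\lam_1}(z_0)=\zeta(\lam_1)$, $(p^k_{\lam_1})'(z_0)\ne0$. We write $v(\lam)=v(\lam,\zeta(\lam))$.

The graph is \emph{active} at $\lam_1$ if $G_{Q_\lam}(v(\lam))$ is not pluriharmonic on any neighbourhood of $\lam_1$. We denote by $\Act(N)$ the closure of the set of parameters at which some postcritical graph is active.
\end{defi}

The image of a postcritical graph under $F$ is again a postcritical graph, and so is its restriction to a subfamily.

\begin{lemma}\label{l:act}
If $\zeta(\lam)$ is not postcritical for at least one $\lam\in N$, then $\Supp T_v\subset\Act(N)$.
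\end{lemma}

\begin{proof}
A suitable subresultant of $\partial_wq$ and $\partial_w^2q$ gives a function $\delta(\lam,z)\not\equiv0$ outside whose zero set $\Sigma$ the number of distinct critical points of $q_{\lam,z}$ is maximal. Outside $\Sigma$, these critical points are locally holomorphic. The function $\delta$ is holomorphic in $\lam$ and polynomial in $z$, of degree at most $C=C(d)$.

Let $W\subset N$ be a small ball disjoint from $\Act(N)$. Let $X_k$ be the union of the irreducible components of $\{(\lam,z)\in W\times\C:p_\lam^k(z)=\zeta(\lam)\}$ that are not contained in $\Sigma$. Put
\[
u_k(\lam)=d^{-k}\sum_{(\lam,z)\in X_k}g(\lam,z).
\]
Outside a proper analytic subset of $W$, the $d^k$ preimages of $\zeta(\lam)$ are distinct, at most $C$ of them are omitted from the sum, and the others avoid $\Sigma$. There $u_k$ is locally a linear combination of functions $G_{Q_\lam}(v(\lam))$, so it is pluriharmonic. Being bounded, it extends to a pluriharmonic function on $W$.

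By (F1) and \eqref{eq:Lv}, $u_k\to L_v-\log d$ almost everywhere and boundedly. Hence $L_v$ is pluriharmonic on $W$.
\end{proof}

\begin{prop}\label{p:up}
Let $m=\dim N$, let $v$ be a postcritical graph at $\lam_1$, and let $r(\lam)$ be a repelling fixed point of $Q_\lam$. Assume that $v(\lam)-r(\lam)$ vanishes at $\lam_1$ with non-zero differential, and let $N'$ be its zero set near $\lam_1$. If $m=1$, or if $\lam_1\in\Supp(T_v|_{N'})^{m-1}$, then $\lam_1\in\Supp T_v^m$.
\end{prop}

\begin{proof}
Suppose that $T_v^m=0$ near $\lam_1$. Let $c$ be the critical germ defining $v$. The function $g(\lam,z)-G(\lam,z,c(\lam,z))$ is psh, being the sum of $G$ over the remaining critical points. We use \eqref{eq:Tk} and the local biholomorphism $(\lam,z)\mapsto(\lam,p_\lam^k(z))$. They show that the positive measure
\[
\nu=dd^c\big[G(\lam,z,v(\lam,z))\big]\wedge dd^cG_b\wedge(dd^cL_v)^{m-1}
\]
vanishes near $(\lam_1,\zeta(\lam_1))$.

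Take coordinates $\lam=(t,y)$ centred at $\lam_1$, with $t=v(\lam)-r(\lam)$. Let $x(\lam)=(\zeta(\lam),r(\lam))$. There is a neighbourhood $\mathcal B$ of $x(\lam_1)$ on which, for $\lam$ near $\lam_1$, inverse branches $F_\lam^{-j}$ are defined and converge uniformly to $x(\lam)$. For $y$ in a small ball $W$, the map $(t,z)\mapsto(z,v(\lam,z))-x(\lam)$ vanishes at $(0,\zeta(0,y))$ and is locally invertible there. Hence, for $j$ large and $(y,X)\in W\times\mathcal B$, the equation
\[
(z,v(\lam,z))=F_\lam^{-j}(X)
\]
has a unique solution $(t_j,z_j)$ near that point. It is holomorphic in $(y,X)$ and tends to $(0,\zeta(0,y))$ uniformly.

The map $(y,X)\mapsto(t_j,y,z_j)$ is injective, because $X=F^j_\lam(z,v(\lam,z))$. It is therefore a biholomorphism onto its image. It pulls back the three potentials of $\nu$ to
\[
D^{-j}G((t_j,y),X),\qquad D^{-j}G_b((t_j,y),X_1),\qquad L_v(t_j,y),
\]
where $X_1$ is the first coordinate of $X$. Multiplying the pull-back of $\nu$ by $D^{2j}$ and letting $j\to\infty$, we find
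\[
dd^cG((0,y),X)\wedge dd^cG_b((0,y),X_1)\wedge(dd^cL_v(0,y))^{m-1}=0\quad\text{on }W\times\mathcal B.
\]
The mass of this measure is $\int_W\mu^y(\mathcal B)\,(T_v|_{N'})^{m-1}$, where $\mu^y=\int\mu_z\,d\mu_p(z)$ is computed at the parameter $(0,y)$. For $m=1$ it is just $\mu^0(\mathcal B)$. We have $\zeta\in\Supp\mu_p$ and $r\in\Supp\mu_\zeta$, and $\mu_z$ is continuous in $z$. So $\mu^y(\mathcal B)>0$ for all small $y$, and the mass is positive. This is a contradiction.
\end{proof}

\section{Creating new bifurcations inside a given family}\label{s:geometric}

\begin{defi}
A family $N$ is \emph{admissible} if a long repelling periodic point $\zeta(\lam)$ of the base moves holomorphically on $N$ and, for every $\lam\in N$:
\begin{itemize}
\item[(H1)] $\lam\notin\PP$ and $Q_\lam$ is not exceptional;
\item[(H2)] $Q_\lam$ has infinitely many vertical-like cycles;
\item[(H3)] the Poincar\'e function $\varphi$ of $p_\lam^n$ at $\zeta$ satisfies $\varphi(x_0)=\zeta$ and $\varphi'(x_0)\ne0$ for some $x_0\ne0$.
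\end{itemize}
\end{defi}

Subfamilies of admissible families are admissible. Let $r$ be a vertical-like fixed point of $Q$, of multiplier $B$. By \eqref{eq:slope}, the non-vertical eigenline of $dF$ at $(\zeta,r)$ has slope $\sigma_r=P(r)/(A-B)$. For a postcritical graph $v$, we say that a relation $v(\lam)=r(\lam)$ is \emph{transverse} at $\lam$ if $\partial_zv(\lam,\zeta(\lam))\ne\sigma_r(\lam)$.

The next statement adapts \cite[Proposition 5.2]{AB22} to a varying base.

\begin{prop}\label{p:new}
Let $N'$ be admissible, let $v$ be a postcritical graph at $\lam_1\in N'$, and suppose that $v(\lam)\equiv r(\lam)$, where $r$ is a vertical-like fixed point of $Q$. If the relation is transverse at $\lam_1$ and $\omega_r$ does not vanish on $T_{\lam_1}N'$, then $\lam_1\in\Act(N')$.
\end{prop}

\begin{proof}
The two assumptions are open and $\Act(N')$ is closed, so we may move $\lam_1$ slightly. An identity $B\equiv A^k$ would force $\omega_r\equiv0$. We may therefore assume that $B\ne A^k$ for all $k$, so that the eigenvalues at $(\zeta,r)$ are non-resonant. Poincar\'e's linearization theorem gives maps $\Psi_\lam\colon\C^2\to\C^2$, holomorphic in $\lam$ and locally invertible at $0$, with
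\[
F\circ\Psi(x,\tau)=\Psi(Ax,B\tau).
\]
We normalize them so that the first component of $\Psi$ is $\varphi(x)$ and $\Psi(0,\tau)=(\zeta,\psi(\tau))$. In these coordinates the graph of $v$ reads $\tau=b(\lam,x)=\beta(\lam)x+O(x^2)$. Transversality means that $\beta(\lam_1)\neq0$.

Follow the point $x_0$ of (H3) holomorphically and set $x_k=A^{-k}x_0$. For $k$ large, $F^k$ maps the piece of the graph of $v$ near $x=x_k$ onto a postcritical graph. This new graph is defined at all parameters in a fixed neighbourhood of $\lam_1$. Suppose that $\lam_1\notin\Act(N')$. Then, on a fixed neighbourhood of $\lam_1$, the functions
\[
u_{j,k}(\lam)=G\big(\lam,\Psi_\lam(A^jx_k,\,B^jb(\lam,x_k))\big)=D^{j-k}u_{k,k}(\lam)
\]
are pluriharmonic, for all $j\geq0$ and all large $k$.

Let $\vartheta>1$ be the value of $\log|B|/\log|A|$ at $\lam_1$, and take $j=\lfloor k/\vartheta\rfloor$. Then $k-j\to\infty$. Along a subsequence, the value of $B^jA^{-k}$ at $\lam_1$ has a finite non-zero limit. By the assumption on $\omega_r$, there is a holomorphic disc $t\mapsto\lam(t)$ in $N'$ through $\lam_1$ along which $\dot B/B-\vartheta\dot A/A=1$ at $t=0$. At the parameter $\lam(t/j)$ we then have
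\[
A^jx_k\to0,\qquad B^jb(\lam,x_k)\to Ce^t\quad\text{with }C\ne0,
\]
locally uniformly in $t\in\C$. Hence $u_{j,k}(\lam(t/j))$ converges locally uniformly to $G_Q(\psi(Ce^t))$, computed at $\lam_1$. This limit is harmonic and non-negative on $\C$, so it is constant. But $G_Q\circ\psi$ tends to $0$ at the origin and is not identically zero. This is a contradiction.
\end{proof}

We now show that relations of this kind can always be found.

\begin{prop}\label{p:good}
Let $N$ be admissible, of dimension $m$. Arbitrarily close to any point of $\Act(N)$ there are a parameter $\lam_1$, a postcritical graph $v$ at $\lam_1$ and a vertical-like periodic point $r$ of $Q$ such that:
\begin{enumerate}
\item $v(\lam)-r(\lam)$ vanishes at $\lam_1$ with non-zero differential;
\item if $m\ge2$, then $\omega_r$ does not vanish on $T_{\lam_1}N'$, where $N'=\{v(\lam)=r(\lam)\}$;
\item the relation is transverse at $\lam_1$.
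\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a first relation.} Start from a parameter at which a postcritical graph $v$ is active. The sequence $Q_\lam^j(v(\lam))$ is not normal there. Otherwise, nearby, the orbit of $v(\lam)$ would either always escape or always be bounded, and $G_{Q_\lam}(v(\lam))$ would be pluriharmonic.

Choose a vertical-like point $r_0$ which is not postcritical. We may assume it is fixed, with multiplier $B_0$ and Poincar\'e function $\psi$. Apply Montel's theorem to the motions of $r_0$ and of another preimage of $r_0$. It gives a nearby parameter at which an iterate of $v(\lam)$ equals $r_0(\lam)$. By activity, this does not hold identically. After replacing $v$ by an iterate, we can write $v(\lam)=\psi(h(\lam))$, where $h\not\equiv0$ has a zero. Near a generic zero $\lam_*$ of $h$ there are coordinates $\lam=(t,y)$, centred at $\lam_*$, in which $h=t^l$ with $l\ge1$.

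\emph{Step 2: changing the target.} Choose a vertical-like periodic point $r\ne r_0$ which is not postcritical at $\lam_*$. If $m\ge2$, Proposition \ref{p:mult} lets us also require that $\omega_r$ does not vanish on $T_{\lam_*}\{t=0\}$. We may assume that $r$ is fixed.

Let $a\in\psi^{-1}(r)$ at $\lam_*$. Then $a\ne0$ and $\psi'(a)\ne0$, so $a$ moves holomorphically. The image $v_j$ of $v$ under $F^j$ satisfies $v_j(\lam)=\psi(B_0^jt^l)$. For $j$ large and $\eta^l=1$, consider the equation
\[
t=\eta\,a(\lam)^{1/l}B_0(\lam)^{-j/l},
\]
with fixed branches of $\log a$ and $\log B_0$. It has a unique small solution $t=t_{j,\eta}(y)$. This solution is holomorphic on a fixed neighbourhood of $y=0$ and tends to $0$ exponentially fast.

On the graph of $t_{j,\eta}$ we have $B_0^jt^l=a$, and hence $v_j=r$. There the $t$-derivative of $B_0^jt^l-a$ is $la/t+O(j)\ne0$. These graphs converge to $\{t=0\}$ in the $C^1$ sense. So, for $j$ large, $v_j$ and $r$ satisfy (1) and (2) at $\lam_{j,\eta}=(t_{j,\eta}(0),0)$. It remains to see that, for some $a$, infinitely many of these relations are transverse.

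\emph{Step 3: the slopes.} Equation \eqref{eq:Y}, with $B_0$ in place of $B$, has an entire solution $Y$ depending holomorphically on $\lam$. Indeed, writing $Y=\psi'V$ near $0$, it becomes
\[
A\,V(B_0\tau)-B_0V(\tau)=P(\psi(\tau))/\psi'(B_0\tau).
\]
Since $1<|A|<|B_0|$, the numbers $AB_0^k-B_0$, $k\ge0$, are bounded away from zero. So this equation is solved by a convergent power series, and \eqref{eq:Y} then extends $Y$ to $\C$.

Define the holomorphic function $\beta(\lam)$ by $\partial_zv(\lam,\zeta)=Y(h)+\beta\,\psi'(h)$. By \eqref{eq:slope} and \eqref{eq:Y},
\begin{equation}\label{eq:sj}
\partial_zv_j(\lam,\zeta)=Y(B_0^jh)+(B_0/A)^j\beta\,\psi'(B_0^jh).
\end{equation}

\emph{Step 4: transversality.} Suppose that, for every $a$, all large $j$ and all $\eta$, the relation is not transverse at $\lam_{j,\eta}$. Fix $a$. From now on $A$, $B_0$, $a$, $\psi$, $Y$ and $\sigma_r$ are evaluated at $\lam_*$. Since $j\,t_{j,\eta}(0)\to0$, formula \eqref{eq:sj} gives, for every $\eta$,
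\[
(B_0/A)^j\,\beta(\lam_{j,\eta})\longrightarrow\kappa:=\frac{\sigma_r-Y(a)}{\psi'(a)},
\qquad t_{j,\eta}(0)\sim\eta\,a^{1/l}B_0^{-j/l}.
\]
Assume that $\kappa\ne0$, and write $\beta(t,0)\sim Ct^e$ with $C\ne0$. Comparing moduli gives $|B_0/A|=|B_0|^{e/l}$, so $0<e<l$. Comparing the different values of $\eta$ gives $\eta^e=1$ whenever $\eta^l=1$, so $l$ divides $e$. This is impossible, and hence $\kappa=0$.

Thus $Y=\sigma_r$ on all of $\psi^{-1}(r)$. By Proposition \ref{p:rigid} and Lemma \ref{l:return}(2), we get $\lam_*\in\PP$. This contradicts (H1).
\end{proof}

\section{Proof of the main results}

\begin{lemma}\label{l:induction}
If $N$ is admissible, of dimension $m$, then $\Act(N)\subset\Supp T_v^m$.
\end{lemma}

\begin{proof}
We argue by induction on $m$. Near a given point of $\Act(N)$, let $\lam_1$, $v$ and $r$ be given by Proposition \ref{p:good}. If $m\ge2$, the hypersurface $N'=\{v=r\}$ is, near $\lam_1$, an admissible family of dimension $m-1$. Proposition \ref{p:new} gives $\lam_1\in\Act(N')$. By induction, $\lam_1\in\Supp(T_v|_{N'})^{m-1}$. For every $m\geq1$, Proposition \ref{p:up} now gives $\lam_1\in\Supp T_v^m$. We conclude because this support is closed.
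\end{proof}

\begin{prop}\label{p:general}
Let $M\not\subset\PP$ be a family of dimension $m$, and let $\lam_0\in\Supp T_v$. Let $\zeta$ be a long repelling periodic point of $p_{\lam_0}$ which is not postcritical. Assume that, for every $\lam\in M$ near $\lam_0$, the polynomial $Q_\lam$ is exceptional or has infinitely many vertical-like cycles. Then $\lam_0\in\Supp T_v^m$.
\end{prop}

\begin{proof}
Let $N$ be a small connected neighbourhood of $\lam_0$ in $M$. By Lemma \ref{l:homoclinic}, (H3) holds on $N$. By Lemma \ref{l:act}, we have $N\cap\Supp T_v\subset\Act(N)$.

The set $N\cap\PP$ is a proper analytic subset of $N$. Outside it, $\lam\mapsto Q_\lam$ is an immersion by Lemma \ref{l:return}(1). There are only finitely many exceptional monic centred polynomials of degree $D$. So (H1) holds outside a proper analytic subset $E$ of $N$, and $N\setminus E$ is admissible. Lemma \ref{l:induction} gives $(N\setminus E)\cap\Supp T_v\subset\Supp T_v^m$. Since $T_v$ gives no mass to $E$, the point $\lam_0$ is in the closure of the left-hand side.
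\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $\lam_0\in\Supp T_v$ be vertically dominant. All but finitely many cycles of $p_{\lam_0}$ are long and not postcritical. We can therefore choose such a repelling $\zeta$ for which $Q_{\lam_0}$ has infinitely many vertical-like cycles. One of these is not postcritical. Applying Lemma \ref{l:homoclinic} to it, we see that $Q_\lam$ has infinitely many vertical-like cycles for all $\lam$ near $\lam_0$. Proposition \ref{p:general} gives $\lam_0\in\Supp T_v^m$. Finally, $\tbif^m\ge T_v^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Since $p$ is slow, it has a long repelling periodic point $\zeta$, not postcritical, with $|A|\le D$. If $Q_\lam$ is not exceptional, (F3) gives infinitely many cycles of exponent larger than $L(Q_\lam)\ge\log D\ge\log|A|$. So Proposition \ref{p:general} applies at every bifurcation parameter, and $\Supp\tbif\subset\Supp\tbif^m$. The inclusions $\Supp\tbif^{k+1}\subset\Supp\tbif^k$ always hold.

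(2) The family $M$ lies in one of the affine subspaces forming $\PP$. Put $R_\lam=q_\lam(1,\cdot)$. For products, $q_z=R_\lam$ for all $z$. In the other case, $q(z,z^\theta u)=z^{\theta d}R_\lam(u)$ for $|z|=1$ and any choice of $\log z$, so that $G(z,z^\theta u)=G_{R_\lam}(u)$. In both cases \eqref{eq:Lv} gives $L_v=L(R_\lam)$.

Let $W$ be an open set meeting $\Supp\tbif$. As $\tbif$ gives no mass to proper analytic subsets, we may shrink $W$ so that the critical points $c_i$ of $R_\lam$ are holomorphic on it. Then $\tbif=\sum T_i$, where $T_i=dd^cG_i$ and $G_i=G_{R_\lam}(c_i)$. Among the open subsets of $W$ meeting $\Supp\tbif$, choose $W'$ on which the number of non-zero $T_i$ is minimal.

On $W'$, the non-zero $T_i$ all have the same support. Otherwise, removing one of these supports from $W'$ would contradict minimality. The function $G_j$ is pluriharmonic where it is positive, so it vanishes on $\Supp T_j$. Hence $T_i\wedge T_j=dd^c(G_jT_i)=0$ on $W'$ for all non-zero $T_i$, $T_j$. Thus $\tbif^2=0$ on $W'$.
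\end{proof}

\begin{proof}[Proof of Corollary \ref{c:compact}]
By Lemma \ref{l:dominant}, the set $\{L_v\le L_b\}$ is compact in $\Sk(p,d)$, and every map outside it is vertically dominant. Apply Theorem \ref{t:local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:full}]
Outside $\Supp T_v$ we have $\tbif=dd^cL_b$. This current is pulled back from the space of bases, which has smaller dimension, so its top power vanishes. The converse is Theorem \ref{t:local}.
\end{proof}

\section{Bases with a thin Cantor Julia set}

\begin{proof}[Proof of Theorem \ref{t:counter}]
The polynomial $p=\Lambda p_0$ need not be monic and centred. This is harmless, since an affine change of $z$ preserves the form \eqref{eq:normal}.

Let $x_1,\dots,x_d$ be the roots of $p_0$, and let $\Delta$ be a disc containing them. For $|\Lambda|$ large, $p^{-1}(\Delta)$ has $d$ components $\Delta_i\ni x_i$, of diameter $O(1/|\Lambda|)$. On each of them $|p(z)-p(z')|\ge c|\Lambda|\,|z-z'|$, with $c>0$ independent of $\Lambda$. Itineraries identify $J_p$ with the full shift on $d$ symbols.

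\emph{The open set.} Choose a monic centred polynomial $R$ of degree $d$ with $d-1$ distinct critical values, and one of its critical points $c_1$. Choose distinct numbers $b_1,\dots,b_d$ such that $b_1=-R(c_1)$ and none of $-b_2,\dots,-b_d$ is a critical value of $R$. Let $b$ be the polynomial of degree less than $d$ with $b(x_i)=b_i$, and set $S_*(z,w)=R(w)+b(z)$.

Let $U$ be a small ball around $S_*$ in the space of polynomials \eqref{eq:normal}. For $K\ge1$ and $S\in U$, consider
\[
f_S(z,w)=(p(z),K\,S(z,w)).
\]
Conjugation by $w\mapsto K^{1/(d-1)}w$ identifies these maps with an open subset of $\Sk(p,d)$. The ball $U$ and the constants below are independent of $K$ and $\Lambda$.

Fix $\rho$ such that $|S(z,w)|\ge|w|^d/2\ge2|w|$ for $S\in U$, $z\in\Delta$ and $|w|\ge\rho$. A point $(z,w)\in J_p\times\C$ with bounded orbit satisfies $|w|<\rho$ and $|S(z,w)|<\rho/K$. The finite sets $Z_i=R^{-1}(-b_i)$ are disjoint; let $3\delta$ be the least distance between two of them. If $U$ is small and $K$, $|\Lambda|$ are large, every such point with $z\in\Delta_i$ has the following two properties.
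\begin{itemize}
\item[(a)] The distance from $w$ to $Z_i$ is less than $\delta$.
\item[(b)] If $\partial_wS(z,w)=0$, then $i=1$ and $w=c_S(z)$. Here $c_S$ is the holomorphic continuation of the simple critical point $c_1$, and $|c_S'|\le1$ on $\Delta$.
\end{itemize}

\emph{Vanishing of $\tbif^2$.} Let $C$ be a Lipschitz constant for all $S\in U$ on $\Delta\times\{|w|\le\rho\}$. Take two points of this set with $z,z'$ in the same $\Delta_i$ and $|w-w'|\le|z-z'|$. Their images satisfy
\[
|w_1-w_1'|\le\eta\,|z_1-z_1'|,\qquad\eta=\frac{2CK}{c|\Lambda|}.
\]
We take $K=|\Lambda|/C_0$, with the constant $C_0$ so large that $\eta\le1$ and $\eta\operatorname{diam}\Delta<\delta$.

Suppose that two distinct points $z,z'\in J_p$ both carry a vertical critical point with bounded orbit. By (b), the estimate above applies to these critical points. By induction, it applies to their iterates up to the first time $k\ge1$ at which $p^k(z)$ and $p^k(z')$ lie in different components. At that time $|w_k-w_k'|<\delta$, which contradicts (a). So, for each $S\in U$, at most one fibre over $J_p$ contains a vertical critical point with bounded orbit.

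For $z\in J_p$, let $T_z=dd^c_\lam g(\lam,z)$. This current vanishes near the parameters for which all the vertical critical points over $z$ escape. Hence $T_z\wedge T_{z'}=0$ on $U$ for $z\ne z'$. By \cite[Proposition 2.6]{AB22},
\[
\tbif^2=\iint T_z\wedge T_{z'}\,d\mu_p(z)\,d\mu_p(z')\qquad\text{and}\qquad\Supp T_z\subset\Supp\tbif .
\]
Since $\mu_p$ has no atoms, $\tbif^2=0$ on $U$.

\emph{Existence of bifurcations.} Let $z_0$ be the fixed point of $p$ in $\Delta_1$. Consider a disc $\{S_*+s:|s|<s_0\}$ contained in $U$. The image of the critical point $(z_0,c_1)$ has second coordinate $K(b(z_0)-b_1+s)$. For $|\Lambda|$ large, this critical point escapes when $s=s_0/2$. It is fixed when $s=c_1/K+b_1-b(z_0)$, and this value lies in the disc. So $G(z_0,c_1)$ is a non-negative function of $s$ which has a zero and is not identically zero. It is therefore not harmonic. Thus $T_{z_0}\ne0$ on $U$, and $U$ meets the bifurcation locus.

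\emph{The multipliers.} For $z\in J_p$ and $|w|\ge\rho$ we have $G(z,w)\ge\log|w|+\frac{\log K}{d-1}-O(1)$. Over $J_p\setminus\Delta_1$, the $d-1$ critical values all have modulus $\asymp K$. Hence $g\ge\log|\Lambda|-O(1)$ there. All the cycles of $p$ have exponent at most $\log|\Lambda|+O(1)$, and infinitely many of them spend a fraction less than $\eps/2$ of their period in $\Delta_1$. For those cycles, \eqref{eq:LQ} gives $L(Q)>(1-\eps)\log|A|$ when $|\Lambda|$ is large. The last assertion now follows from (F2).
\end{proof}

\end{document}
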